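\documentclass[a4paper,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\num}[1]{\lvert #1\rvert}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\bi}{{\bar\imath}}
\newcommand{\bj}{{\bar\jmath}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Splice diagrams and universal abelian covers]
{Splice diagrams, singularity links and universal abelian covers via
characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pedersen proved that the splice diagram of a rational homology sphere graph
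manifold decides whether the manifold is a singularity link, and determines
its universal abelian cover. We give short proofs of both theorems. The first
comes from diagonalizing the matrix of linking numbers of fibers. For the
second we write the cover down in terms of the character groups of the two
sides of each torus. These groups are iterated fiber products of circles,
along maps whose degrees are the weights of the diagram.
\end{abstract}
\maketitle

\section{Introduction}

A graph manifold is a $3$-manifold that can be cut along tori into Seifert
fibered pieces. In a rational homology sphere the pieces are arranged along a
tree. The splice diagram records this tree, the orders of certain homology
groups, and a sign for each piece.

These diagrams go back to Siebenmann \cite{Si} and Eisenbud and Neumann
\cite{EN} for integer homology spheres, and to Neumann and Wahl
\cite{NW02,NW05} for rational ones. We use the signed version of Pedersen
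\cite{Pe}, and we reprove the two main theorems of that article. In the first,
the necessity of the conditions was already known from \cite{NW05}.

\begin{mainthm}\label{thm1}
A rational homology sphere graph manifold is the link of a normal complex
surface singularity exactly when all signs and all edge determinants of its
splice diagram are positive.
\end{mainthm}

The diagram determines neither the manifold nor the order of its first
homology group, which is the degree of the universal abelian cover.
Nevertheless it determines the covering space.

\begin{mainthm}\label{thm2}
The universal abelian cover of a rational homology sphere graph manifold is
determined, up to orientation preserving homeomorphism, by the splice diagram.
\end{mainthm}

The Seifert fibered case is due to Neumann \cite{Ne83}, who identified the
cover with a Brieskorn link, and the case of singularity links is stated in
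\cite[Section 3]{NW02}. The only general proof we know is Pedersen's, which he
later made into an algorithm for most diagrams \cite{Pe10,Pe13}. It starts
from Neumann's theorem and proceeds by cutting along tori and filling, which
forces a passage to orbifolds. It treats zero weights separately by connected
sums, and it recovers the gluing maps from formulas for fiber intersection
numbers, rational Euler numbers and ideal generators.

The proof below needs none of these. If a torus of the decomposition splits
the manifold into $B$ and $\bar B$, then its full preimage in the cover turns
out to be
\[
\Hom(H_1(B),\R/\Z)\times\Hom(H_1(\bar B),\R/\Z),
\]
and in these coordinates the gluing map just exchanges the factors. The tools
are the Mayer--Vietoris sequence, covering spaces and elementary surface
topology. The same argument gives the orbifold form of the theorem
\cite[Section 6]{Pe}, without the hypothesis made there on leaves of weight
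zero.

Several ideas are borrowed. Our character groups are topological counterparts
of the splice diagram curves of \cite[Section 3]{NW05}, and our pieces imitate
the Brieskorn type equations which that article attaches to a node. The
orientation changes in Lemma \ref{orient} are modelled on the sign changes of
splice diagrams in \cite{EN}. In Section \ref{first}, the elimination of
strings is that of \cite{Ne97}, and the multiplicative behavior of linking
numbers along the tree, which we rederive, is known from \cite{EN} and
\cite[Section 12]{NW05}.

Section \ref{pre} contains the definitions and two homological lemmas, and
Section \ref{first} proves Theorem \ref{thm1}. We construct the cover in
Section \ref{model} and adapt the construction to orbifolds in Section
\ref{orb}, which is not needed for manifolds. Theorem \ref{thm2} is proved in
Section \ref{second}.

\section{Preliminaries on Splice Diagrams}\label{pre}

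Write $\Ss=\R/\Z$. Let $M$ be a closed oriented graph manifold with $H_1(M)$
finite. As in \cite[Section 2]{Pe}, take the minimal decomposition into
Seifert fibered pieces with orientable bases. Cut also along the boundary of a
neighborhood of each singular fiber. Since $H_1(M)$ is finite, the bases have
genus zero and the pieces are the vertices of a tree $\Gamma$, whose edges are
the tori. At a \emph{leaf} $w$ the piece is $X_w=D^2\times\Ss$. At a
\emph{node} $v$ it is $X_v=P_v\times\Ss$, where $P_v$ is a sphere with at
least three holes. These products are oriented like $M$, and $f_v$ denotes the
fiber of $X_v$. Minimality is used only in Section \ref{first}; elsewhere any
decomposition of this shape will do. If there is no node, then $M$ is a lens
space, hence a singularity link, and the cover is $S^3$. So we assume that
there is a node.

An \emph{arrow} $a$ is an oriented edge, and $\bar a$ is its reverse. The
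torus $T_a$ splits $M$ into the part $B_a$ into which $a$ points and the part
$B_{\bar a}$. We orient $T_a$ as $\partial B_{\bar a}$.

\begin{defn}
The \emph{weight} $d_a$ of an arrow leaving a node $v$ is the order of
$H_1(B_a)/\langle f_v\rangle$, an infinite order being recorded as $0$. For
nodes $u,v$ let $\ell_{uv}\in\Q$ be the linking number of disjoint fibers
$f_u$ and $f_v$. The \emph{sign} $\epsilon_v=\pm1$ is that of $\ell_{vv}$; if
$\ell_{vv}=0$, either sign may be taken. The \emph{splice diagram} is $\Gamma$
with these weights and signs.

If $a$ points to a node $u$, let $N_a$ be the product of the weights of the
arrows leaving $u$ other than $\bar a$. If $a$ joins nodes $v$ and $u$, its
\emph{edge determinant} is
$D_a=d_ad_{\bar a}-\epsilon_u\epsilon_vN_aN_{\bar a}$.
\end{defn}

The Mayer--Vietoris sequence gives
$H^1(T_a;\R)=H^1(B_a;\R)\oplus H^1(B_{\bar a};\R)$. Neither summand vanishes,
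as $B_a$ and $B_{\bar a}$ have Euler characteristic zero. So both are lines,
and
\begin{equation}\label{cup}
\langle\xi,\zeta\rangle_a:=(\xi\cup\zeta)[T_a]\neq0
\quad\text{for }0\ne\xi\in H^1(B_a;\R),\ 0\ne\zeta\in H^1(B_{\bar a};\R).
\end{equation}
Note that $\langle\xi,\zeta\rangle_a=\langle\zeta,\xi\rangle_{\bar a}$.

\begin{defn}
For each arrow $a$ let $C_a=\Hom(H_1(B_a),\Ss)$, and choose a generator
$\xi_a$ of $\Hom(H_1(B_a),\Z)$. If $a$ leaves a node $v$, put
$n_a=\xi_a(f_v)$ and define $\chi_a\colon C_a\to\Ss$ by $\chi_a(g)=g(f_v)$.
\end{defn}

The group $\Ss$ acts freely on $C_a$ by $g\mapsto g+t\xi_a$, and $C_a$ is a
finite union of orbits. Evaluation at $c\in H_1(B_a)$ has degree $\xi_a(c)$ on
each of these circles, so its kernel has order
$\num{\xi_a(c)}\,\num{\pi_0C_a}$, where again $0$ stands for infinity. That
kernel is the character group of $H_1(B_a)/\langle c\rangle$. In particular
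\begin{equation}\label{degree}
d_a=\num{\ker\chi_a}=\num{n_a}\,\num{\pi_0C_a}.
\end{equation}

Whenever a node $v$ is fixed, we number the arrows leaving it $1,\dots,k$, and
write $f=f_v$ and $s_j=\partial_jP_v\times\{0\}\subset T_j$. Thus
$s_j\cdot f=1$ on $T_j$.

\begin{lemma}\label{glue}
Let $v$ be a node and let $g_j\colon H_1(B_j)\to A$ be homomorphisms to an
abelian group.
\begin{enumerate}
\item The $g_j$ with $j\ne i$ have a common extension $\bar g$ to $H_1(B_\bi)$
exactly when their values on $f$ agree. It is unique, and
$\bar g(s_i)=-\sum_{j\neq i}g_j(s_j)$.
\item All the $g_j$ have a common extension to $H_1(M)$ exactly when their
values on $f$ agree and $\sum_jg_j(s_j)=0$. It is unique.
\item At most one of $n_1,\dots,n_k$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $H_1(X_v)$ has generators $f,s_1,\dots,s_k$ and the single relation
$\sum s_j=0$, and $B_j$ is attached along a torus whose homology has basis
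$s_j,f$. So (1) and (2) follow from Mayer--Vietoris. If $n_1=n_2=0$, then by
(1) the classes $\xi_1$ and $\xi_2$, each taken with zero on the other $B_j$,
extend to independent elements of the line $H^1(B_{\bar3};\R)$. This is
impossible.
\end{proof}

Part (1) says that $C_\bi$ is a fiber product over the circle:
\begin{equation}\label{fiberproduct}
C_\bi=\Bigl\{(g_j)\in\prod_{j\ne i}C_j:\ \chi_j(g_j)\text{ is independent of }j\Bigr\}.
\end{equation}
It also provides a class $\zeta_i\in H^1(B_\bi;\R)$ with
\begin{equation}\label{zeta}
\zeta_i|_{B_j}=\Bigl(\prod_{l\ne i,j}n_l\Bigr)\xi_j\qquad(j\ne i),
\end{equation}
and $\zeta_i\neq0$ by (3).

\begin{lemma}\label{delta}
Let $\delta_v=\sum_j\xi_j(s_j)\prod_{l\ne j}n_l$. Then
$\langle\xi_i,\zeta_i\rangle_i=\delta_v$ for every $i$. Moreover
$\delta_v\ne0$ and $\ell_{vv}=n_1\cdots n_k/\delta_v$.
\end{lemma}

\begin{proof}
By Lemma \ref{glue}(1),
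$\langle\xi_i,\zeta_i\rangle_i=\xi_i(s_i)\zeta_i(f)-\xi_i(f)\zeta_i(s_i)=\delta_v$,
and this is nonzero by \eqref{cup}. If some $n_j$ is zero, then $f$ bounds a
rational chain in $B_j$, so $\ell_{vv}=0$. Otherwise each cycle
$s_j-(\xi_j(s_j)/n_j)f$ on $T_j$ bounds a rational chain in $B_j$. Subtract
these chains from $P_v\times\{0\}$. The result meets an interior fiber of
$X_v$ once, positively, and its boundary is a combination of fibers of total
multiplicity $\sum_j\xi_j(s_j)/n_j$. Hence
$\ell_{vv}\sum_j\xi_j(s_j)/n_j=1$.
\end{proof}

\section{Proof of the First Main Theorem}\label{first}

We use the classical description of singularity links by plumbing. The
manifold $M$ bounds a plumbing of disc bundles over spheres along a tree, in
which the vertices of valence at least three are the nodes of $\Gamma$, with
circle fibers $f_v$, and all other vertices have Euler number at most $-2$
\cite{Ne81}. If such a plumbing is negative definite, then $M$ is a
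singularity link \cite{Gr}. Conversely, if $M$ is a singularity link, then the
minimal good resolution is such a plumbing \cite{Ne81}, and it is negative
definite \cite{Mu}. Finally, if $-A$ is the intersection matrix of the
plumbing, then the linking numbers of the circle fibers are the entries of
$A^{-1}$; see for instance \cite[Proposition A.2]{GO}.

\begin{lemma}\label{definite}
$M$ is a singularity link if and only if the matrix $L=(\ell_{uv})$, indexed
by the nodes, is positive definite.
\end{lemma}

\begin{proof}
Take any plumbing as above and write
$A=\left(\begin{smallmatrix}A_0&E\\E^t&A_1\end{smallmatrix}\right)$, with the
nodes first. The block $A_1$ is positive definite, since it belongs to strings
with diagonal entries at least $2$. Up to the orientations of the fibers, $L$
is the upper left block of $A^{-1}$, so $L^{-1}=A_0-EA_1^{-1}E^t$. Thus $A$ is
congruent to $L^{-1}\oplus A_1$, and is positive definite exactly when $L$ is.
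\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that all signs and edge determinants are positive. Then
$d_ad_{\bar a}>0$ on each edge between nodes. The weights of arrows pointing to
leaves are multiplicities of singular fibers, so they are nonzero too. Hence
all $\ell_{vv}>0$, by Lemma \ref{delta}. This also holds if $L$ is positive
definite. For both directions we may therefore assume that all $\ell_{vv}>0$,
so that all signs and all weights are positive.

Let $a$ be an arrow from a node $v$ to a node $u$. In $H_1(B_a;\Q)$ we have
$f_u=c_af_v$, where $c_a=\xi_a(f_u)/\xi_a(f_v)$. On $C_a$, evaluation at $f_v$
has a kernel of order $d_a$, and by \eqref{fiberproduct} evaluation at $f_u$
has a kernel of order $N_a$. So $\num{c_a}=N_a/d_a$. Since $f_u-c_af_v$ bounds
in $B_a$,
\begin{equation}\label{markov}
\ell_{uw}=c_a\ell_{vw}\quad\text{for every node $w$ outside $B_a$, including }w=v.
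\end{equation}
In particular $c_a\ell_{vv}=\ell_{uv}=c_{\bar a}\ell_{uu}$. So $c_a$ and
$c_{\bar a}$ have the same sign, and
$c_ac_{\bar a}=N_aN_{\bar a}/(d_ad_{\bar a})$.

Regard $L$ as a form on the vector space with the nodes as basis, and fix a
node $r$. A second basis consists of $r$ and the vectors $z_a=u-c_av$, one for
each arrow $a\colon v\to u$ between nodes that points away from $r$. By
\eqref{markov}, $z_a$ is orthogonal to all nodes outside $B_a$. Any two of
these arrows can be named $a,b$ so that both ends of $b$ lie outside $B_a$.
Hence the second basis is orthogonal. As $\ell_{rr}>0$ and
\[
L(z_a,z_a)=\ell_{uu}-c_a\ell_{uv}=\ell_{uu}(1-c_ac_{\bar a})
=\frac{\ell_{uu}}{d_ad_{\bar a}}\,D_a ,
\]
$L$ is positive definite exactly when all $D_a>0$. Now apply Lemma
\ref{definite}.
\end{proof}

\section{Constructing the cover from characters}\label{model}

Let $v$ be a node. Let $Q$ be the quotient of $\Ss^k$ by the diagonal circle,
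and parametrize each oriented boundary circle $\partial_jP_v$ by $t\in\Ss$.
The coordinate loops $t\mapsto[te_j]$ generate $\pi_1(Q)$ and have sum zero.
As $Q$ is a torus, there is a map $\alpha\colon P_v\to Q$ equal to
$t\mapsto[te_j]$ on $\partial_jP_v$ for each $j$. Put
\begin{equation}\label{piece}
Y_v=\Bigl\{(p,g)\in P_v\times\prod_{j=1}^kC_j:\
\alpha(p)=[\chi_1(g_1),\dots,\chi_k(g_k)]\Bigr\}.
\end{equation}
If $p$ is the point $t$ of $\partial_iP_v$, the equation says that the $g_j$
with $j\neq i$ form an element $\bar g$ of the fiber product $C_\bi$, and that
$t=g_i(f)-\bar g(f)$. So the part of $Y_v$ over $\partial_iP_v$ is
$C_i\times C_\bi$.

If $a$ is the arrow leaving a leaf $w$, then $B_{\bar a}$ is a solid torus, so
$C_{\bar a}$ is a circle and its cone is a disc. Put
$Y_w=C_a\times\operatorname{cone}(C_{\bar a})$.

The pieces at the two ends of an edge now contain $C_a\times C_{\bar a}$ and
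$C_{\bar a}\times C_a$. Glue them by exchanging the factors, and call the
result $Y$. The finite group $G=\Hom(H_1(M),\Ss)$ acts on each $C_a$ by adding
the restricted character, and hence acts on $Y$.

\begin{prop}\label{cover}
$Y$ is the universal abelian cover of $M$.
\end{prop}

\begin{proof}
Since $G$ is abelian of order $\num{H_1(M)}$, it is enough to construct a
principal $G$-covering $\pi\colon Y\to M$ and to show that $Y$ is connected.

\emph{Over the tori.} Each boundary torus of a piece of $M$ is parametrized by
$\Ss^2$, and after an isotopy we may assume that the gluing maps of $M$ are
linear. Then $T_a=H_1(T_a)\otimes\Ss$, and the intersection form identifies
$T_a$ with $\Hom(H_1(T_a),\Ss)$. Define
$\pi_a\colon C_a\times C_{\bar a}\to T_a$ by
\[
\pi_a(g,\bar g)\cdot c=g(c)-\bar g(c)\qquad\text{for all }c\in H_1(T_a).
\]
Reversing $a$ changes the sign of both sides, so this map depends only on the
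edge. In the coordinates given by a basis $s,f$ with $s\cdot f=1$ it reads
\begin{equation}\label{edge}
\pi_a(g,\bar g)=\bigl(g(f)-\bar g(f),\ \bar g(s)-g(s)\bigr).
\end{equation}

\emph{Over a node.} By Lemma \ref{glue}(2) the homomorphism
\[
\Phi\colon\prod_jC_j\to Q\times\Ss,\qquad
\Phi(g)=\Bigl([\chi_1(g_1),\dots,\chi_k(g_k)],\ -\sum_jg_j(s_j)\Bigr)
\]
has kernel $G$. Its source and target are compact Lie groups of dimension $k$
and the target is connected, so $\Phi$ is a principal $G$-covering. Its
pullback along $\alpha\times\id\colon X_v\to Q\times\Ss$ is
\[
Y_v\to X_v,\qquad(p,g)\mapsto\Bigl(p,\ -\sum_jg_j(s_j)\Bigr).
\]
By Lemma \ref{glue}(1) this agrees with \eqref{edge} over each $T_i$.

\emph{Over a leaf.} Let $a$ leave the leaf $w$, and let $s$ and $f$ be the
meridian and longitude of $X_w$. In polar coordinates on the discs, consider
\begin{equation}\label{leaf}
Y_w\to D^2\times C_a,\qquad
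\bigl(g,(r,\bar g)\bigr)\mapsto\bigl((r,g(f)-\bar g(f)),\,g\bigr).
\end{equation}
This is a homeomorphism, after which $G$ acts on the second factor only. Follow
it by the map $C_a\to\Ss$, $g\mapsto-g(s)$, whose kernel is $G$. We get a
principal $G$-covering $Y_w\to X_w$. It extends \eqref{edge}, because
$\bar g(s)=0$. This completes the construction of $\pi$.

\emph{Connectedness.} We show by induction on the number of pieces in $B_a$
that each set $C_a\times\{\bar g\}$ lies in one component of $Y$. If $a$ points
to a leaf, $C_a$ is connected. Otherwise $a=\bar1$ at some node $v$. For a
component $K=K_1\times\dots\times K_k$ of $\prod C_j$, let $Y_K$ be the part of
$Y_v$ where $g\in K$. It is a connected covering of $X_v$, being the pullback
of the connected covering $\Phi|_K$ along a map that is onto on fundamental
groups. So for each $j\ge2$ it contains a point $(g_j,\bar g)$ of
$C_j\times C_\bj$. The set $C_j\times\{\bar g\}$ lies in one component of $Y$
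by induction, and it meets $Y_{K'}$ whenever $K'$ differs from $K$ in the
$j$th factor only. Hence the component of $Y$ containing $Y_K$ depends only on
$K_1$, which proves the claim for $a$.

The claims for $a$ and $\bar a$ together put all of
$\pi^{-1}(T_a)=C_a\times C_{\bar a}$ in one component. Every component of $Y$
maps onto $M$, so $Y$ is connected.
\end{proof}

\section{Graph orbifolds}\label{orb}

Give the core of each solid torus $X_w$ an isotropy group of order $p_w\ge1$.
This makes $M$ a rational homology sphere graph orbifold, as in
\cite[Section 5]{Pe}. Its signs are those of the underlying manifold. The
weight of an arrow $a$ leaving $v$ is now $\num{H_1^{orb}(N)}$, where $N$ is
$B_a$ filled along $f_v$. Here $H_1^{orb}(N)$ is the first homology of the
complement of the cores, modulo the multiples $p_wm_w$ of their meridians.

For a space $N$ containing some of the $X_w$, let $H_1^+(N)$ be obtained from
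$H_1(N)$ by adjoining, for each of them, a generator $\gamma_w$ such that
$p_w\gamma_w$ is the class of the core. If $N$ is a closed oriented
$3$-manifold, then
\begin{equation}\label{orders}
\num{H_1^+(N)}=\num{H_1(N)}\prod_w p_w=\num{H_1^{orb}(N)}.
\end{equation}
Indeed, if $H_1(N)$ is infinite, so are the other two groups. If it is finite,
the first equality is clear. The second holds because the $m_w$ are linearly
independent in the homology of the complement, as their linking numbers with
the cores show.

Now define $C_a$, $\xi_a$ and $G$ with $H_1^+$ in place of $H_1$. By
\eqref{orders}, formula \eqref{degree} gives the orbifold weights, and
$\num{G}=\num{H_1^{orb}(M)}$. Lemma \ref{glue} holds for $H_1^+$, since each
new generator and relation belongs to a single $B_j$. Lemma \ref{delta} is
unaffected, since $H_1^+\otimes\Q=H_1\otimes\Q$. For a solid torus
$H_1^+=\Z\gamma_w$, so its character group is still a circle, and we build the
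manifold $Y$ as before.

The proof of Proposition \ref{cover} changes at one point. The map
\eqref{leaf} is now the quotient by the subgroup $\Z/p_w\subset G$ of
characters that vanish on $H_1^+(B_a)$. This subgroup rotates the discs, and
the kernel of $g\mapsto-g(s)$ is $G/(\Z/p_w)$. Therefore $Y/G=M$ as orbifolds,
and $Y$ is the universal abelian orbifold cover.

\section{Proof of the Second Main Theorem}\label{second}

By \eqref{fiberproduct} and \eqref{piece}, $Y$ is assembled from the maps
$\chi_a$, and by \eqref{degree} the weights are their total degrees up to
sign. The signs of the diagram take care of the orientations.

\begin{lemma}\label{orient}
The generators $\xi_a$ and the orientations of the fibers can be chosen so
that $\langle\xi_a,\xi_{\bar a}\rangle_a>0$ for every arrow $a$, and so that
for every arrow $i$ leaving a node $v$ we have $n_i\ge0$ and $\xi_\bi$ is a
positive multiple of $\epsilon_v\zeta_i$.
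\end{lemma}

\begin{proof}
By \eqref{cup} we can arrange $\langle\xi_a,\xi_{\bar a}\rangle_a>0$ on each
edge. Two operations preserve this. \emph{Reversing an edge} negates both
$\xi_a$ and $\xi_{\bar a}$. \emph{Reversing a node} changes the orientation of
both factors of $P_v\times\Ss$, so it negates $f$ and all the $s_j$. The
number $n_a$ changes sign when the edge of $a$ or its initial node is
reversed. Working outwards from one node of the tree, we can therefore make
all $n_a\ge0$.

By Lemma \ref{delta}, $\xi_\bi$ is a positive multiple of $\delta_v\zeta_i$,
and $\delta_v$ has sign $\epsilon_v$ unless some $n_j$ at $v$ vanishes. If
$n_j=0$ and $\delta_v$ has the wrong sign, reverse the edge $j$ together with
all edges and nodes beyond it. This negates $\delta_v$, and changes no other
$\delta_u$ and no $n_a$.
\end{proof}

The following theorem contains Theorem \ref{thm2}.

\begin{thm}\label{same}
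Let $M$ and $M'$ be rational homology sphere graph manifolds or graph
orbifolds whose splice diagrams coincide. Then there is an orientation
preserving homeomorphism between their universal abelian covers.
\end{thm}

\begin{proof}
Apply Lemma \ref{orient} to both, and mark the objects belonging to $M'$ with
a prime. Identify the oriented surfaces $P_v$ and $P'_v$, matching the boundary
circles that belong to the same edge. Build the covers $Y$ and $Y'$ with the
same maps $\alpha$.

\emph{Matching the circles.} We construct $\Ss$-equivariant homeomorphisms
$h_a\colon C_a\to C'_a$, by induction on the number of pieces in $B_a$. If $a$
points to a leaf, both groups are single circles and we take any such map.

Suppose that $h_j$ has been constructed for an arrow $j$ leaving a node $v$.
Then $C_j$ and $C'_j$ have equally many components, so $n_j=n'_j$ by
\eqref{degree}. Hence $\chi'_jh_j-\chi_j$ is locally constant, and we fix a
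locally constant lift $\tau_j\colon C_j\to\R$ of it. Let $J$ be a set of
arrows leaving $v$ for which this has been done. At most one $n_j$ is zero, so
there is a locally constant $x\colon\prod_{j\in J}C_j\to\R^J$ such that
\begin{equation}\label{correct}
\tau_j(g_j)+n_jx_j(g)\quad\text{is independent of }j\in J.
\end{equation}
Define
\[
h^x\colon\prod_{j\in J}C_j\to\prod_{j\in J}C'_j,\qquad
h^x(g)=\bigl(h_j(g_j)+x_j(g)\xi'_j\bigr)_{j\in J}.
\]
On each component this is $\prod h_j$ followed by a translation of the image
component, so $h^x$ is an $\Ss^J$-equivariant homeomorphism. By
\eqref{correct} it preserves all the differences $\chi_j(g_j)-\chi_l(g_l)$.

For the inductive step, let $J$ consist of all arrows leaving $v$ except $i$.
By \eqref{fiberproduct}, $h^x$ restricts to a homeomorphism
$h_\bi\colon C_\bi\to C'_\bi$. By \eqref{zeta} it satisfies
$h_\bi(g+t\zeta_i)=h_\bi(g)+t\zeta'_i$ for $t\in\R$. As
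$\epsilon_v=\epsilon'_v$, Lemma \ref{orient} gives
$h_\bi(g+t\xi_\bi)=h_\bi(g)+ct\xi'_\bi$ for some $c>0$. Comparing least
periods in $t$ gives $c=1$. This completes the induction.

\emph{Matching the pieces.} At a leaf $w$ with outgoing arrow $a$, use
$h_a\times\operatorname{cone}(h_{\bar a})\colon Y_w\to Y'_w$. At a node $v$,
solve \eqref{correct} with $J=\{1,\dots,k\}$. The equation \eqref{piece}
involves only the differences that $h^x$ preserves, so $\id\times h^x$ is a
homeomorphism $Y_v\to Y'_v$.

Consider this map on the boundary part $C_i\times C_\bi$, and let $y$ be the
solution of \eqref{correct} that was used to define $h_\bi$. The map differs
from $h_i\times h_\bi$ by the locally constant vector
\[
\Bigl(x_i\xi'_i,\ \bigl((x_j-y_j)\xi'_j\bigr)_{j\ne i}\Bigr).
\]
By \eqref{correct} the real number $n_j(x_j-y_j)$ is independent of $j\ne i$.
So by Lemma \ref{glue}(1) the second entry lies in
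$H^1(B'_\bi;\R)=\R\xi'_\bi$. On each boundary torus, then, our map is
$h_i\times h_\bi$ followed by a translation of the image torus. Translations
are isotopic to the identity, so after a change in a collar the homeomorphism
$Y_v\to Y'_v$ equals $h_i\times h_\bi$ on $C_i\times C_\bi$ for every $i$.

The maps on the pieces now agree along every edge and form a homeomorphism
$Y\to Y'$. By \eqref{edge}, in the coordinates given by $\xi_a,\xi_{\bar a}$
the map $\pi_a$ has determinant $-\langle\xi_a,\xi_{\bar a}\rangle_a<0$, and
likewise for $\pi'_a$. So the homeomorphism respects the orientations lifted
from $T_a$ and $T'_a$. It also respects the two sides of these tori, and
therefore preserves orientation.
\end{proof}

\begin{ex}
Take two positive nodes, $v$ with leaf weights $3,18$ and $u$ with leaf
weights $2,3$, joined by $a\colon v\to u$ with $d_a=23$ and $d_{\bar a}=15$.
Then $C_a=\{2g_1=3g_2\}$ is one circle and $C_{\bar a}=\{3g_1=18g_2\}$ is three
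circles. So the cover has one piece over $X_v$, joined to three pieces over
$X_u$. The pair $(\xi_a,\xi_{\bar a})$ takes the values $(23,18)$ on $f_v$ and
$(6,5)$ on $f_u$. By \eqref{edge} the lifted fibers on each of the three tori
have classes $(18,23)$ and $(5,6)$, so they meet $7$ times. This agrees with
the three strings $(-2,-4)$ computed for this diagram in
\cite[Section 3]{Pe10}.
\end{ex}

\end{document}
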